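\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\title[Large gaps between almost primes]{Large gaps between almost primes
around perfect $k$-th powers of prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $r\geq 2$ and $k\geq 1$. We prove that the largest gap up to $X$ between
consecutive integers with at most $r$ prime factors is
$$\gg \log X\,(\log\log X)^{2^{2-r}},$$
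and that the $k$-th power of a prime can have such a gap on both sides. For
$r=2$ this answers a question of Erd\H{o}s in a quantitative form. We obtain
similar results for polynomial values and for the least almost prime in an
arithmetic progression.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Theorem}

K. Ford, D. R. Heath-Brown and S. Konyagin \cite{FHK} showed that the prime
gaps constructed by Erd\H{o}s \cite{erdos} and Rankin \cite{rankin} can be
made to contain a perfect $k$-th power. After Rankin's bound had been improved
in \cite{FGKT}, \cite{maynard} and \cite{FGKMT}, H. Maier and M. Th. Rassias
\cite{MR} found $k$-th powers of primes in infinitely many prime gaps of length
\begin{equation}\label{eq:MR}
\gg \frac{\log X\,\log_2X\,\log_4X}{\log_3X}.
\end{equation}
Here $X$ is the size of the primes and $\log_j$ is the $j$-th iterated logarithm.

Two further improvements for prime gaps appeared in 2026. The tilted sieve of
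GPT-5.6 Sol (see the account in \cite{freiberg}) gives gaps of length
$\gg\log X\log_2X/\log_4X$, and a preprint of OpenAI \cite{openai} gives
\begin{equation}\label{eq:record}
\gg \frac{\log X\,(\log_2X)^2\,\log_4X}{(\log_3X)^2}.
\end{equation}
The new step in \cite{openai} treats the integers left over by the
Erd\H{o}s--Rankin construction. They receive a prime factor from a sieve
weight, and no longer from the Chinese Remainder Theorem.

All these constructions give each integer in an interval \emph{one} small prime
factor. We study what can be done when several are required. Call an integer
$n>1$ a \textbf{$P_r$-number} if it has at most $r$ prime factors, counted with
multiplicity. Let $G_r(X)$ be the largest gap between consecutive $P_r$-numbers
up to $X$. The average gap has order $\log X/(\log_2X)^{r-1}$, and a direct use
of the Chinese Remainder Theorem gives $G_r(X)\gg\log X/\log_2X$. Erd\H{o}s
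asked whether $G_2(X)/\log X$ is unbounded (see \cite[Problem 1139]{bloom}).
We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and $k\geq1$ be fixed integers. There is a constant $c>0$ with the
following property. For every sufficiently large $X$ there is a prime $q$ with
$2^{-k}X<q^k\leq X$ such that none of the integers
$$q^k+h,\qquad 0<|h|\leq c\log X\,(\log_2X)^{2^{2-r}},$$
is a $P_r$-number. Each of them has at least $r$ distinct prime factors not
exceeding $\exp((\log X)^{1/6})$. In particular,
$$G_r(X)\gg_r\log X\,(\log_2X)^{2^{2-r}}.$$
\end{theorem}

Thus $G_2(X)\gg\log X\log_2X$ and $G_3(X)\gg\log X\sqrt{\log_2X}$. For $r=2$ our
intervals are longer than \eqref{eq:MR} by an unbounded factor, although they
exclude the products of two primes as well as the primes. We know of no earlier
lower bound for $G_r(X)$, for any $r\geq2$, that exceeds $\log X$ by a power of
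$\log_2X$.

The same method gives two further results.

\begin{theorem}\label{thm:poly}
Let $r\geq1$, and let $\Phi\in\Z[t]$ be non-constant and irreducible over $\Q$,
with positive leading coefficient. For large $X$, the interval $(X/2,X]$ contains
$$\gg_{r,\Phi}\log X\,(\log_2X)^{2^{1-r}}$$
consecutive integers $n$ for which $\Phi(n)$ has more than $r$ prime factors,
counted with multiplicity.
\end{theorem}

The case $r=1$ is due to A. Radomskii \cite{radomskii}, who used the method of
\cite{openai} to improve the bound of \cite{FKMPT}.

\begin{theorem}\label{thm:ap}
Let $r\geq2$. For every sufficiently large prime $q$ there is a reduced residue
class modulo $q$ whose least $P_r$-number is
$\gg_r q\log q\,(\log_2q)^{2^{2-r}}$.
\end{theorem}

\noindent\textit{Remark.} At $r=1$ the exponent $2^{2-r}$ agrees with the
exponent of $\log_2X$ in \eqref{eq:record}. We do not improve
\eqref{eq:record} itself.

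\section{Basic Structure of the Proof}

The logical order of the paper is
$$\text{Thm \ref{thm:column}}\ \underset{\S6}{\Longrightarrow}\
\text{Thm \ref{thm:weight}},\qquad
\text{Thms \ref{thm:transfer}, \ref{thm:weight}}\ \underset{\S4}{\Longrightarrow}\
\text{Thm \ref{thm:cover}}\ \underset{\S3}{\Longrightarrow}\
\text{Thms \ref{thm:main}--\ref{thm:ap}}.$$
Theorem \ref{thm:transfer} is proved in Section 5, and Theorem
\ref{thm:column} in Section 7.

Let $x$ be a small multiple of $\log X$. The central result is Theorem
\ref{thm:cover}. Roughly, it says that an integer of our interval can be given
$m$ additional prime factors at the cost
\begin{equation}\label{eq:cost}
(\log x)^{1-2^{1-m}},
\end{equation}
out of a total budget $O(x)$. The Chinese Remainder Theorem would cost about
$m\log x$. We first apply an Erd\H{o}s--Rankin sieve to an interval of length
$y$. The main cost then comes from $O(y/\log x)$ integers which have received
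exactly one prime factor. Taking $m=r-1$ in \eqref{eq:cost} leads to
$y=x(\log x)^{2^{2-r}}$.

The case $m=1$ of \eqref{eq:cost} corresponds to the short-translate
construction of \cite{openai}. From that paper we take the plan of using the
square of a truncated product, with one factor for each remaining integer. Such
weights are related to those of Maynard \cite{maynardsmall}. Two new ingredients
allow us to treat all $m$.

The first is a transference theorem. It replaces the evaluation of divisor sums
by a single inequality for a Dirichlet form, and it accepts an arbitrary test
function. A similar passage from eigenvalues to covering statements is used for
codes by Navon and Samorodnitsky \cite{NS}.

The second is a test function that cuts off the $m$ smallest prime factors at
$m$ different scales. The exponent $2^{1-m}$ also governs the survival
probability of a decomposable critical branching process with $m$ types
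\cite{FN}. This analogy suggested our scales, but is not used in the proof.

Throughout, $p$ and $\ell$ denote primes, $\phi$ is Euler's function, and $x$ is
large in terms of all fixed parameters. The proofs quote only classical results.

\section{Sieving an Interval Several Times}

Let $\cP$ be a finite set of primes. For each $p\in\cP$ let $\Xi_p$ be a
non-empty finite set, which in the applications consists of residue classes
modulo $p$. We write $\E$ for the uniform average over the points
$\xi=(\xi_p)$ of $\Xi=\prod_{p\in\cP}\Xi_p$.

\begin{definition}
A function on $\Xi$ has \emph{level} $D$ if it is a sum of functions $W_d$, where
$d\leq D$ runs over products of distinct primes from $\cP$, and $W_d$ depends only
on the $\xi_p$ with $p\mid d$. A non-negative measure $\mu$ on $\Xi$ is
\emph{$D$-regular} if
$$\tfrac12\,\E W\leq\int W\,d\mu\leq2\,\E W$$
for every function $W\geq0$ of level $D$.
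\end{definition}

A product of functions of levels $D_1$ and $D_2$ has level $D_1D_2$.

\begin{definition}\label{def:system}
Let $K\geq1$, and put
$$\eta=\frac1{2K+4},\qquad Z=\exp(x^\eta).$$
A \emph{$K$-system} consists of a space $\Xi$ as above with $\cP\subset(x^3,Z]$,
an index set $\cH$ with $\#\cH\leq x^{5/4}$, and, for each $h\in\cH$, an integer
$m_h\in[1,K]$, a real number $w_h\in[x^3,\exp(x^{\eta/2})]$ and subsets
$A_{p,h}\subset\Xi_p$. These data must satisfy the following conditions.
\begin{itemize}
\item[(i)] For each $p$ the sets $A_{p,h}$ are pairwise disjoint, and
$$\kappa_h(p):=\#A_{p,h}/\#\Xi_p\leq K/p.$$
\item[(ii)] For $h\in\cH$ and $w_h\leq s\leq t\leq Z$,
$$\sum_{p\in\cP,\ s<p\leq t}\kappa_h(p)\geq\log\frac{\log t}{\log s}-K.$$
\item[(iii)] We have
$$\sum_{h\in\cH}\frac{\log w_h}{(\log x)^{2^{1-m_h}}}\leq Kx.$$
\end{itemize}
Given a $K$-system, we put
$$J_h=J_h(\xi)=\{p\in\cP:\xi_p\in A_{p,h}\},\qquad
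\cC=\{\xi\in\Xi:\#J_h(\xi)\geq m_h\text{ for all }h\in\cH\}.$$
\end{definition}

\begin{theorem}[Multiple covering]\label{thm:cover}
For every $K\geq1$ there is a constant $C=C(K)\geq1$ such that, for
$x\geq x_0(K)$, every $K$-system and every $e^{Cx}$-regular measure $\mu$
satisfy $\mu(\cC)>0$.
\end{theorem}

The proof is postponed to Sections 4--7. In the rest of this section we derive
the results of the introduction from it. Implied constants in this section may
depend on $r$, $k$ and $\Phi$.

\subsection*{The small primes}
Let $r\geq2$ and put
$$\delta=2^{2-r},\qquad y=x(\log x)^\delta,\qquad z=x^{1/(20\log_2x)}.$$
Let $B$ be $1$ or a prime; it will serve to remove an exceptional character. Set
$$\cS_1=\{\ell:2<\ell\leq z,\ \ell\neq B\},\qquad
\cS_2=\{\ell:z<\ell\leq x,\ \ell\neq B\},$$
and define $j(h)=j_1(h)+j_2(h)$, where
$$j_1(h)=\#\{\ell\in\cS_1:\ell\mid h+2^k\},\qquad
j_2(h)=\#\{\ell\in\cS_2:\ell\mid h+1\}.$$

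\begin{lemma}\label{lem:small}
Let $N_i$ be the number of integers $|h|\leq y$ with $j(h)=i$. Uniformly in $B$,
$$N_0\ll\frac{y(\log_2x)^3}{(\log x)^2},\qquad N_1\ll\frac y{\log x},\qquad
N_i\ll\frac{y(\log_2x)^i}{\log x}\quad(2\leq i<r).$$
Consequently
\begin{equation}\label{eq:budget}
\sum_{|h|\leq y,\ j(h)<r}(\log x)^{1-2^{1-r+j(h)}}\ll x.
\end{equation}
\end{lemma}

\begin{proof}
We use the upper bound sieve \cite[Theorem 2.2]{HR} in the following form. If
$\nu(\ell)\leq\min(2,\ell-1)$ residue classes modulo each prime $\ell\leq Y$ are
removed from an interval of length $Y\geq2$, then
$O(Y\prod_{\ell\leq Y}(1-\nu(\ell)/\ell))$ integers remain.

Let $0\leq\theta\leq1/\log_2x$, with the convention $0^0=1$. Select each prime of
$\cS_1\cup\cS_2$ independently with probability $1-\theta$. Then $\theta^{j(h)}$
is the probability that none of the primes counted by $j(h)$ is selected. Sieving
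by the selected primes and averaging, we get
$$\sum_{|h|\leq y}\theta^{j(h)}\ll
y\prod_{\ell\in\cS_1\cup\cS_2}\Big(1-\frac{1-\theta}\ell\Big)\ll\frac y{\log x}.$$
The choice $\theta=1/\log_2x$ gives the bound for $i\geq2$.

Next fix a sign and a positive integer $m\leq\sqrt y$, and let $Y=(y+1)/m$. If
$\ell\nmid m(2^k-1)$, the condition $\ell\mid\pm mp+2^k-1$ places $p$ in one
non-zero class modulo $\ell$. We remove this class for each selected
$\ell\in\cS_1$ of this kind, and we remove the zero class for all
$\ell\leq\sqrt Y$. The primes $p\leq\sqrt Y$ are negligible, so the same
averaging gives
\begin{equation}\label{eq:twodim}
\sum_{p\leq(y+1)/m}\theta^{j_1(\pm mp-1)}\ll\frac{y}{\phi(m)\log x\,\log z}.
\end{equation}

Call a positive integer $z$-smooth if it has no prime factor above $z$. For
$t\geq z$ there are $O(t\exp(-\log t/(2\log z)))$ such integers up to $t$
\cite[Chapter III.5]{tenenbaum}. This is $O(t(\log x)^{-5})$ when $t\geq\sqrt y$.
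Write $n=|h+1|$, and discard $h$ in each of the following cases:
\begin{itemize}
\item $n=0$, or $n$ is $z$-smooth;
\item $p^2\mid n$ for some $p>z$, or $B>z$ and $B\mid n$;
\item $n=mp$, where $m>\sqrt y$ is $z$-smooth.
\end{itemize}
This discards $O(y/z+y(\log x)^{-5}\log_2x)$ values, which is negligible. The
remaining $h$ with $j(h)\leq1$ are of two types.

In the first type $n=mp$ with $p>x$, so that $m\leq2\log x$. By
\eqref{eq:twodim} with $\theta=1/\log_2x$, the number of these $h$ is
$$\ll\frac{y\log_2x}{\log x\,\log z}\sum_{m\leq2\log x}\frac1{\phi(m)}
\ll\frac{y(\log_2x)^3}{(\log x)^2}.$$
In the second type $n=mp$, where $p\in\cS_2$ and $m\leq\sqrt y$ is $z$-smooth.
Then $j_2(h)=1$ and $j_1(h)=0$. By \eqref{eq:twodim} with $\theta=0$, the number
of these $h$ is
$$\ll\frac{y}{\log x\,\log z}\sum_{m\ z\text{-smooth}}\frac1{\phi(m)}
\ll\frac y{\log x}.$$
This proves the bounds for $N_0$ and $N_1$.

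The sum in \eqref{eq:budget} equals $\sum_{i<r}N_i(\log x)^{1-2^{i-1}\delta}$.
The term $i=1$ is $O(x)$. Since $0<\delta\leq1$, the other terms are $o(x)$.
\end{proof}

\subsection*{The large primes}
Let $\nu_h(p)$ be the number of solutions of $a^k+h\equiv0\pmod p$. The next
lemma provides condition (ii), uniformly in $h$.

\begin{lemma}\label{lem:roots}
There is a constant $K_0=K_0(k)$ with the following property. For
$\varepsilon>0$ and $x\geq x_0(k,\varepsilon)$ there is a set $V$ with
$\#V\leq x^{2/3}$ such that
$$\sum_{s<p\leq t}\frac{\nu_h(p)}p\geq\log\frac{\log t}{\log s}-K_0
\qquad(0<|h|\leq y,\ \ x^3\leq s\leq t),$$
provided that $h\notin V$ or $s\geq\exp(x^\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\KK$ be the field generated by one $k$-th root of $-h$. Its degree is at
most $k$, and its discriminant satisfies $|d_\KK|\leq k^k|h|^{k-1}\leq x^{2k}$.
Let $a(p)\leq k$ be the number of its prime ideals of norm $p$. For $p\nmid kh$,
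Dedekind's factorization theorem gives $\nu_h(p)\geq a(p)$. By Mertens' estimates,
$\sum_{p\leq t}a(p)/p=\log\zeta_\KK(1+1/\log t)+O(1)$. Hence
\begin{equation}\label{eq:integral}
\sum_{s<p\leq t}\frac{\nu_h(p)}p\geq
\int_{1+1/\log t}^{1+1/\log s}-\frac{\zeta_\KK'}{\zeta_\KK}(\sigma)\,d\sigma-O(1).
\end{equation}
For $1<\sigma\leq\sigma_0:=1+1/\log x$, the Hadamard factorization gives
\begin{equation}\label{eq:hadamard}
-\frac{\zeta_\KK'}{\zeta_\KK}(\sigma)=
\frac1{\sigma-1}-\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}+O(\log x),
\end{equation}
where $\rho$ runs over the non-trivial zeros. The left side is positive, so the
sum over $\rho$ is $O(\log x)$ at $\sigma=\sigma_0$.

Let $c_0=c_0(k)>0$ be small. If $|1-\rho|\geq c_0/\log x$, then
$|\sigma_0-\rho|\ll|\sigma-\rho|$, and therefore
$$\operatorname{Re}\frac1{\sigma-\rho}\ll\operatorname{Re}\frac1{\sigma_0-\rho}.$$
These zeros contribute $O(\log x)$ to \eqref{eq:hadamard}. Together with the
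error term they contribute $O(1)$ to \eqref{eq:integral}. The pole contributes
$\log(\log t/\log s)$.

By Stark \cite[Lemmas 3 and 8]{stark}, there is at most one zero with
$|1-\rho|<c_0/\log x$. If it exists, it is a simple real zero $\beta$, and it is a
zero of the zeta function of a quadratic subfield of $\KK$. By the Landau--Page
theorem \cite[Chapter 14]{davenport}, at most one quadratic field of discriminant
$d_0$, with $|d_0|\leq x^{2k}$, has such a zero. If there is no such field, we take
$V=\emptyset$ and the proof is complete.

Otherwise let $V$ be the set of $h$, $0<|h|\leq y$, for which every prime
$p\,\|\,h$ divides $d_0$. Each such $|h|$ is a divisor of $d_0$ times a powerful
number. There are $x^{o(1)}$ divisors of $d_0$ and $O(\sqrt y)$ powerful numbers
up to $y$, so $\#V\leq x^{2/3}$.

If $h\notin V$, there is a prime $p\,\|\,h$ with $p\nmid d_0$. The polynomial
$t^k+h$ is Eisenstein at $p$, so $p$ is totally ramified in $\KK$. Hence
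$\sqrt{d_0}\notin\KK$, and $\beta$ does not occur. If $h\in V$, Siegel's theorem
\cite[Chapter 21]{davenport} gives $1-\beta\geq x^{-\varepsilon}$ for large $x$.
For $s\geq\exp(x^\varepsilon)$, the zero $\beta$ then lowers the integral in
\eqref{eq:integral} by at most $1/((1-\beta)\log s)\leq1$.
\end{proof}

\subsection*{The matrix}
As in \cite{MR}, we find the prime $q$ by Maier's matrix method \cite{maier}. We
need the following part of Gallagher's theorem \cite[Theorem 7]{gallagher}; see
also \cite[Lemma 4.3]{MV}.

\begin{lemma}\label{lem:gallagher}
There are absolute constants $c_1,c_2>0$ such that, if
$\exp(\sqrt{\log T})\leq D\leq T^{c_1}$, then
$$\sum_\chi\bigg|\sum_{T/2<p\leq T}\chi(p)\log p\bigg|\ll
T\exp\Big(-c_2\frac{\log T}{\log D}\Big).$$
Here $\chi$ runs over the non-principal primitive characters of conductor at most
$D$, with at most one exceptional character omitted. The implied constant is
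absolute.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be large in terms of $r$ and $k$, let $C=C(K)$, and let $C'$ be large in
terms of $C$. Put
$$T=X^{1/k},\qquad x=\frac{\log T}{C'},\qquad D=e^{(C+2)x}.$$
Let $B$ be a prime factor of the conductor of the exceptional character in Lemma
\ref{lem:gallagher}, or $B=1$ if there is none. Let $Q\leq e^{2x}$ be the product
of the primes in $\cS_1\cup\cS_2$. Define a reduced class $b$ modulo $Q$ by
$$b\equiv2\pmod\ell\quad(\ell\in\cS_1),\qquad
b\equiv1\pmod\ell\quad(\ell\in\cS_2).$$
We consider the matrix $(q^k+h)$. Its rows are indexed by the primes
$q\in(T/2,T]$ with $q\equiv b\pmod Q$, and its columns by the integers
$0<|h|\leq y$. Every entry in column $h$ is divisible by $j(h)$ prime factors
of $Q$.

Let $\cH$ be the set of columns with $j(h)<r$, and put $m_h=r-j(h)$. Let $\cP$
consist of the primes in $(x^3,Z]$ other than $B$, and set
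$$\Xi_p=(\Z/p\Z)^\times,\qquad A_{p,h}=\{a\in\Xi_p:a^k+h\equiv0\pmod p\}.$$
Apply Lemma \ref{lem:roots} with $\varepsilon=\eta/2$. Put $w_h=x^3$ for
$h\notin V$, and $w_h=\exp(x^{\eta/2})$ for $h\in V$.

These data form a $K$-system. Condition (i) holds because $p>2y$ and
$\kappa_h(p)=\nu_h(p)/(p-1)\leq2k/p$. Condition (ii) follows from Lemma
\ref{lem:roots} once $K\geq K_0+1$. In (iii), the columns outside $V$ contribute
$O(x)$ by \eqref{eq:budget}, with a constant independent of $K$. The columns in
$V$ contribute at most $x^{2/3+\eta/2}\leq x$.

Each row $q$ determines a point of $\Xi$ by reduction. Define $\mu$ by
$$\int W\,d\mu=\frac{2\phi(Q)}T\sum_{\text{rows }q}W(q)\log q.$$
Let $W\geq0$ have level $e^{Cx}$. Expand the function
$\phi(Q)1_{n\equiv b\ (\mathrm{mod}\ Q)}W(n)$ in Dirichlet characters modulo
$Q\prod_{p\in\cP}p$. The principal character has coefficient $\E W$. As the
function is non-negative, every coefficient is at most $\E W$ in absolute value.
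The characters that occur have conductor at most $Qe^{Cx}\leq D$. By the choice of
$B$, none of them is induced by the exceptional character. Since $T/2>Z$, Lemma
\ref{lem:gallagher} and the prime number theorem give
$$\int W\,d\mu=\big(1+o(1)+O(e^{-c_2C'/(C+2)})\big)\,\E W.$$
So $\mu$ is $e^{Cx}$-regular if $C'$ is large enough.

By Theorem \ref{thm:cover} there is a row $q$ in which, for every $h\in\cH$, the
entry $q^k+h$ is divisible by at least $r-j(h)$ primes of $\cP$. Every entry of
this row therefore has at least $r$ distinct prime factors up to
$Z\leq\exp((\log X)^{1/6})$. The entries exceed $Z^r$, so none of them is a
$P_r$-number. Since $y\gg\log X(\log_2X)^\delta$, the first two assertions follow.
To bound $G_r(X)$, apply them with $X/4$ in place of $X$, and note that there is a
prime in $(X/2,X]$.
\end{proof}

For the other two theorems the rows need not be prime.

\begin{lemma}\label{lem:integers}
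Let $\Xi_p=\Z/p\Z$, and let $Q\leq e^{2x}$ have no prime factor in $\cP$. Let $I$
be an interval of length at least $e^{(3C+3)x}$. For any $b$, the uniform
probability measure on $\{n\in I:n\equiv b\pmod Q\}$ induces an $e^{Cx}$-regular
measure on $\Xi$.
\end{lemma}

\begin{proof}
Let $W\geq0$ have level $D=e^{Cx}$. Then
$W(n)=\sum_\alpha c_\alpha e^{2\pi i\alpha n}$, where $\alpha$ runs over at most
$D^2$ fractions modulo $1$, with denominators at most $D$ and coprime to $Q$. We
have $|c_\alpha|\leq c_0=\E W$. For $\alpha\neq0$, the sum of $e^{2\pi i\alpha n}$
over the progression is at most $D$ in absolute value. The progression has at
least $2D^3$ terms, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $K$ be large in terms of $r$ and $\Phi$, and let $C=C(K)$. We now take
$x=\log X/(3C+4)$, $\gamma=2^{1-r}$ and $y=x(\log x)^\gamma$. Let $\nu(p)$ be the
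number of roots of $\Phi$ modulo $p$. The prime ideal theorem gives
\begin{equation}\label{eq:landau}
\sum_{p\leq t}\frac{\nu(p)}p=\log_2t+O(1)\qquad(t\geq3).
\end{equation}
Choose $b$ uniformly at random modulo $Q=\prod_{p\leq x}p$. For $1\leq h\leq y$,
let $j(h)$ now denote the number of primes $p\leq x$ dividing $\Phi(b+h)$. With
$\theta=1/\log_2x$, the mean of $\theta^{j(h)}$ is
$$\prod_{p\leq x}\Big(1-\frac{(1-\theta)\nu(p)}p\Big)\ll\frac1{\log x}.$$
So $j(h)=i$ has probability $O((\log_2x)^i/\log x)$, and we can fix $b$ with
$$\sum_{h:\ j(h)<r}(\log x)^{1-2^{1-r+j(h)}}\ll
y\sum_{0\leq i<r}\frac{(\log_2x)^i}{(\log x)^{2^i\gamma}}\ll x.$$

As in \cite{radomskii}, we separate the shifts by a resultant. For integers
$0<|u|\leq y$, irreducibility shows that the resultant of $\Phi(t)$ and
$\Phi(t+u)$ is non-zero. Its absolute value is at most $x^\alpha$, for some
$\alpha=\alpha(\Phi)\geq3$. Let $\cP$ be the set of primes in $(x^\alpha,Z]$. For
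each $p\in\cP$ the sets $A_{p,h}=\{a\in\Z/p\Z:\Phi(a+h)\equiv0\}$ are then
disjoint.

Take $\cH=\{h:j(h)<r\}$, $m_h=r-j(h)$ and $w_h=x^\alpha$. This is a $K$-system,
with (ii) supplied by \eqref{eq:landau}. Theorem \ref{thm:cover} and Lemma
\ref{lem:integers} give $n\in(X/2,3X/4]$ such that each $\Phi(n+h)$,
$1\leq h\leq y$, has at least $r$ distinct prime factors up to $Z$. These values
exceed $Z^r$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
Let $K$ be large in terms of $r$, let $C=C(K)$, and put $x=\log q/(3C+4)$. We use
the notation of Lemma \ref{lem:small} with $k=B=1$. Let $Q$ be the product of the
primes in $\cS_1\cup\cS_2$. Choose $b\equiv2q$ modulo the primes of $\cS_1$, and
$b\equiv q$ modulo those of $\cS_2$. If $n\equiv b\pmod Q$, then $n+qh$ is
divisible by $j(h)$ prime factors of $Q$.

Let $\cP$ be the set of primes in $(x^3,Z]$; note that $Z<q$. Put
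$\cH=\{0\leq h\leq y:j(h)<r\}$, $m_h=r-j(h)$, $w_h=x^3$ and
$A_{p,h}=\{-qh\}\subset\Z/p\Z$. By Mertens' theorem and \eqref{eq:budget}, this is
a $K$-system. Theorem \ref{thm:cover} and Lemma \ref{lem:integers} give
$n\in(q/2,q)$ such that each $n+qh$, $0\leq h\leq y$, has at least $r$ distinct
prime factors up to $Z$. Since $n>Z^r$, every $P_r$-number congruent to $n$ modulo
$q$ exceeds $qy$.
\end{proof}

\section{Using a Transference Theorem}

From now on we fix a $K$-system, and implied constants may depend on $K$. We give
the functions on $\Xi$ the norm $\|F\|=(\E|F|^2)^{1/2}$. Let $E_p$ be the operator
that averages over the coordinate $\xi_p$.

\begin{definition}
The \emph{energy} of a function $F:\Xi\to\mathbb{R}$ is
$$\cE(F)=\sum_{p\in\cP}(\log p)\,\|F-E_pF\|^2.$$
\end{definition}

We divide Theorem \ref{thm:cover} into two statements. In the first, the function
$F$ is not required to have small level, or to be a product.

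\begin{theorem}[Transference]\label{thm:transfer}
Let $x\geq x_0(K)$ and $\lambda\geq x$. Suppose that there is a non-zero real
function $F$, supported on $\cC$, with
$$\cE(F)\leq\tfrac14\lambda\,\|F\|^2.$$
Then $\mu(\cC)>0$ for every $e^{3\lambda}$-regular measure $\mu$.
\end{theorem}

\begin{theorem}[A function of small energy]\label{thm:weight}
For $x\geq x_0(K)$ there is a non-zero real function $F$, supported on $\cC$, with
$\cE(F)\ll x\|F\|^2$.
\end{theorem}

The function of Theorem \ref{thm:weight} satisfies the hypothesis of Theorem
\ref{thm:transfer} with $\lambda=C_1x$, for some $C_1=C_1(K)\geq1$. Theorem
\ref{thm:cover} follows, with $C=3C_1$.

\section{Proof of the Transference Theorem}

We may assume that $\|F\|=1$. The operators $E_p$ are commuting orthogonal
projections. For $d\mid\prod_{p\in\cP}p$ put
$$\Pi_d=\prod_{p\mid d}(1-E_p)\prod_{p\in\cP,\ p\nmid d}E_p.$$
These are mutually orthogonal projections whose sum is the identity. The function
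$\Pi_dF$ depends only on the $\xi_p$ with $p\mid d$. The self-adjoint operator
$$H=\sum_{p\in\cP}(\log p)(1-E_p)=\sum_d(\log d)\,\Pi_d$$
satisfies $\cE(F)=\langle HF,F\rangle=\sum_d(\log d)\|\Pi_dF\|^2$.

Fix a smooth function $\psi:\mathbb{R}\to[0,1]$ that is supported on $[-1,1]$ and
equals $1$ on $[0,1/2]$. Define
$$g=\psi(H/\lambda)F=\sum_d\psi\Big(\frac{\log d}\lambda\Big)\Pi_dF.$$
Then $g$ is real and has level $e^\lambda$. Moreover
$$\|g\|^2\geq1-\sum_{\log d>\lambda/2}\|\Pi_dF\|^2\geq1-\frac{2\cE(F)}\lambda
\geq\frac12.$$
Since $\mu$ is $e^{3\lambda}$-regular, it follows that
\begin{equation}\label{eq:mass}
\int g^2\,d\mu\geq\tfrac14.
\end{equation}

For $h\in\cH$ let $v_h$ be the indicator function of the event $\#J_h<m_h$. By
hypothesis $v_hF=0$. We show first that this remains nearly true for $g$.

\begin{lemma}\label{lem:commutator}
For every $h\in\cH$ we have $\|v_hg\|\ll(\log Z)/\lambda$.
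\end{lemma}

\begin{proof}
Let $v$ denote multiplication by $v_h$. The commutator $[H,v]=Hv-vH$ equals
$R-R^*$, where
$$R=\sum_{p\in\cP}(\log p)\,vE_p(1-v).$$
The matrix of $R$, indexed by the points of $\Xi$, has non-negative entries.

Suppose that $v_h(\xi)=1$. A change of $\xi_p$ can make $v_h$ vanish only if the
new value lies in $A_{p,h}$. So the row sums of $R$ are at most
$\sum_p\kappa_h(p)\log p\ll\log Z$.

Suppose that $v_h(\xi)=0$. A change of $\xi_p$ can make $v_h$ equal to $1$ only if
$\#J_h(\xi)=m_h$ and $p\in J_h(\xi)$. So the column sums of $R$ are at most
$m_h\log Z$.

Schur's test now gives $\|[H,v]\|\leq2\|R\|\ll\log Z$ in operator norm. The
identity
$$[e^{itH},v]=i\int_0^te^{isH}[H,v]e^{i(t-s)H}\,ds$$
shows that $\|[e^{itH},v]\|\ll|t|\log Z$ for real $t$. Write
$\psi(u)=\int\widehat\psi(t)e^{itu}\,dt$, where $\widehat\psi$ decays rapidly. Then
$$\|[\psi(H/\lambda),v]\|\ll\frac{\log Z}\lambda\int|t\,\widehat\psi(t)|\,dt
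\ll\frac{\log Z}\lambda.$$
Since $vF=0$, we have $vg=-[\psi(H/\lambda),v]F$, and the lemma follows.
\end{proof}

The function $v_hg^2$ need not have small level. We therefore construct a
majorant for it.

\begin{lemma}\label{lem:majorant}
For every $h\in\cH$ we have
$$\int v_hg^2\,d\mu\ll(\log Z)^K\,\|v_hg\|^2.$$
\end{lemma}

\begin{proof}
Define operators $M_p$ as follows. If $\xi_p\notin A_{p,h}$, let
$M_pW(\xi)=W(\xi)$. If $\xi_p\in A_{p,h}$, let $M_pW(\xi)$ be the average of $W$
over the points obtained from $\xi$ by replacing $\xi_p$ with an element of
$\Xi_p\setminus A_{p,h}$. The operators $M_p$ commute and preserve non-negativity.
Each $M_p$ acts only on the coordinate $\xi_p$ and fixes the functions that do not
depend on it. Hence it does not increase the level of a function.

For $J\subset\cP$ with $\#J<m_h$, put
$$W_J=1_{J\subset J_h}\cdot\Big(\prod_{p\in\cP\setminus J}M_p\Big)(g^2).$$
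This function is non-negative and has level $Z^Ke^{2\lambda}\leq e^{3\lambda}$. It
equals $g^2$ at the points where $J_h=J$. Thus $v_hg^2\leq\sum_JW_J$.

The replacement that defines $M_p$ turns the uniform distribution on $\Xi_p$ into
the uniform distribution on $\Xi_p\setminus A_{p,h}$. By (i) and Mertens' theorem,
it follows that
$$\E W_J=\E\big(1_{J_h=J}\,g^2\big)\prod_{p\in\cP\setminus J}(1-\kappa_h(p))^{-1}
\ll(\log Z)^K\,\E\big(1_{J_h=J}\,g^2\big).$$
We now use $\int W_J\,d\mu\leq2\,\E W_J$ and sum over $J$.
\end{proof}

By the choice of $\eta$ we have $(\log Z)^{K+2}=x^{1/2}$. The two lemmas give
$$\int_{\Xi\setminus\cC}g^2\,d\mu\leq\sum_{h\in\cH}\int v_hg^2\,d\mu\ll
\frac{x^{5/4}(\log Z)^{K+2}}{\lambda^2}\leq x^{-1/4}.$$
For large $x$, comparison with \eqref{eq:mass} shows that $\mu(\cC)>0$. This
proves Theorem \ref{thm:transfer}.\qed

\section{Using a Sieve Weight}

The function in Theorem \ref{thm:weight} will be a product, with one factor for
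each $h\in\cH$. We begin by describing a single factor.

\begin{definition}\label{def:f}
Let $m\geq1$ be an integer, and let $w\geq2$ and $L\geq1$. Put
$$u(t)=\log\frac{\log t}{\log w},\qquad L_i=L^{2^{i-m}}\quad(1\leq i\leq m).$$
Thus $L_{i+1}=L_i^2$ and $L_m=L$. For a finite set $J$ of primes, let
$p_1<p_2<\cdots$ be its elements above $w$. Put $u_i(J)=\min(u(p_i),L)$, with
$u_i(J)=L$ if $p_i$ does not exist. Define
$$f(J)=\prod_{i=1}^m\max\Big(0,\,1-\frac{u_i(J)}{L_i}\Big),$$
and
$$\Delta_pf(J)=f(J\cup\{p\})-f(J\setminus\{p\}),\qquad
\Gamma(J)=\sum_p\frac{\log p}p\,\big(\Delta_pf(J)\big)^2.$$
\end{definition}

The function $f$ takes values in $[0,1]$ and is non-decreasing with respect to
inclusion. It vanishes when $\#J<m$. Also, $\Delta_pf=0$ unless $0<u(p)<L$.

\begin{theorem}[Estimate for one factor]\label{thm:column}
Let $K_1\geq1$ and $w\geq2K_1$, and let $L$ be large in terms of $K_1$ and $m$.
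Let $\mathbf J$ be a random set that contains each prime $p>w$ independently, with
probability $\kappa(p)\leq K_1/p$. Suppose that $\kappa$ has finite support and
that
\begin{equation}\label{eq:density}
\sum_{s<p\leq t}\kappa(p)\geq u(t)-u(s)-K_1\qquad(w\leq s\leq t,\ \ u(t)\leq L).
\end{equation}
Then
$$\E f(\mathbf J)^2\geq\frac12,\qquad
\E\,\Gamma(\mathbf J)\ll_{K_1,m}\frac{\log w}{L^{2^{1-m}}}.$$
\end{theorem}

We now deduce Theorem \ref{thm:weight} from Theorem \ref{thm:column}. Let
$L=\frac\eta2\log x$, and let $f_h$ and $\Gamma_h$ be the functions of Definition
\ref{def:f} with $m=m_h$ and $w=w_h$. The condition $u(t)\leq L$ then implies
$\log t\leq x^{\eta/2}\log w_h\leq\log Z$. Put
$$F=\prod_{h\in\cH}f_h(J_h),\qquad
F_h=\prod_{h'\in\cH\setminus\{h\}}f_{h'}(J_{h'}).$$
The function $F$ is supported on $\cC$.

\begin{lemma}\label{lem:product}
We have
$$\cE(F)\leq K\sum_{h\in\cH}\E\big(\Gamma_h(J_h)F_h^2\big).$$
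\end{lemma}

\begin{proof}
Fix all coordinates except $\xi_p$, and let
$F^0=\prod_hf_h(J_h\setminus\{p\})$. If $\xi_p$ lies in none of the sets
$A_{p,h}$, then $F=F^0$. If $\xi_p\in A_{p,h}$, the disjointness in (i) gives
$$F-F^0=\Delta_pf_h(J_h)\prod_{h'\neq h}f_{h'}(J_{h'}\setminus\{p\}).$$
The expression on the right does not depend on $\xi_p$. So the variance of $F$ in
the coordinate $\xi_p$ is at most
$$E_p\big((F-F^0)^2\big)=\sum_h\kappa_h(p)\big(\Delta_pf_h(J_h)\big)^2
\prod_{h'\neq h}f_{h'}(J_{h'}\setminus\{p\})^2.$$
By monotonicity, the last product is at most $F_h^2$ for every value of $\xi_p$.
We use $\kappa_h(p)\leq K/p$, average over $\Xi$, multiply by $\log p$ and sum
over $p$.
\end{proof}

The sets $J_h$ are disjoint, and so they are not independent. The next lemma shows
that this does no harm.

\begin{lemma}\label{lem:condition}
We have $\|F\|^2\geq\exp(-x^{5/4})$ and, for every $h\in\cH$,
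$$\E\big(\Gamma_h(J_h)F_h^2\big)\ll\frac{\log w_h}{(\log x)^{2^{1-m_h}}}\,\|F\|^2.$$
\end{lemma}

\begin{proof}
Fix $h$ and let $U=\bigcup_{h'\neq h}J_{h'}$. The coordinates of $\xi$ are
independent, so
$$\E e^{\#U}\leq\prod_{p\in\cP}\Big(1+\frac{2Kx^{5/4}}p\Big)\leq e^{x^2}.$$
Hence $\#U\leq x^3$ outside an event of probability at most
$\epsilon:=e^{-x^2}$.

Condition on all the sets $J_{h'}$ with $h'\neq h$, and suppose that
$\#U\leq x^3$. The events $p\in J_h$ are still independent. Their probabilities
are $0$ for $p\in U$, and
$$\frac{\kappa_h(p)}{1-\sum_{h'\neq h}\kappa_{h'}(p)}\in[\kappa_h(p),2\kappa_h(p)]$$
for $p\in\cP\setminus U$. Moreover $\sum_{p\in U}\kappa_h(p)\leq K\,\#U/x^3\leq K$.
By (i) and (ii), Theorem \ref{thm:column} applies with $K_1=2K$ to the conditional
distribution of $J_h\cap(w_h,Z]$.

Let $Y$ be any function of the sets $J_{h'}$, $h'\neq h$, with $0\leq Y\leq1$. The
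first conclusion of Theorem \ref{thm:column} gives
\begin{equation}\label{eq:half}
\E\big(f_h(J_h)^2\,Y\big)\geq\tfrac12(\E Y-\epsilon).
\end{equation}
Applying this to the factors of $F^2$ one after another, we obtain
$$\|F\|^2\geq2^{-\#\cH}-\epsilon\geq\exp(-x^{5/4}).$$
The choice $Y=F_h^2$ in \eqref{eq:half} then gives
$\|F_h\|^2\leq2\|F\|^2+\epsilon\leq3\|F\|^2$.

When $\#U>x^3$ we use the trivial bound $\Gamma_h\ll\log Z\leq x$. The second
conclusion of Theorem \ref{thm:column} therefore gives
$$\E\big(\Gamma_h(J_h)F_h^2\big)\ll
\frac{\log w_h}{L^{2^{1-m_h}}}\,\|F_h\|^2+x\epsilon.$$
Here $L\asymp\log x$ and $x\epsilon\leq\|F\|^2$. Since
$\log w_h\geq(\log x)^{2^{1-m_h}}$, the lemma follows.
\end{proof}

Lemmas \ref{lem:product} and \ref{lem:condition}, together with (iii), show that
$F\neq0$ and $\cE(F)\ll x\|F\|^2$. This proves Theorem \ref{thm:weight}.\qed

\section{The Sieve Estimate for One Factor}

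Only Theorem \ref{thm:column} is left to prove. In this section implied constants
may depend on $K_1$ and $m$. Note that $\kappa(p)\leq1/2$, and that Mertens'
theorem gives
\begin{equation}\label{eq:mertens}
\sum_{0<u(p)\leq L_i}\frac1p\ll L_i\qquad(1\leq i\leq m).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $a,b\geq0$ and $a+b\leq L$. The probability that $\mathbf J$ has fewer than
$m$ elements $p$ with $a<u(p)\leq a+b$ is $O(e^{-b/2})$.
\end{lemma}

\begin{proof}
Let $N$ be the number of such elements. By \eqref{eq:density},
\[
\PP(N<m)\leq2^m\,\E2^{-N}=2^m\prod_{a<u(p)\leq a+b}\Big(1-\frac{\kappa(p)}2\Big)
\leq2^me^{-(b-K_1)/2}.\qedhere
\]
\end{proof}

Take $a=0$ and $b=\sqrt{L_1}$. With probability $1-O(e^{-\sqrt{L_1}/2})$ we have
$u_m(\mathbf J)\leq\sqrt{L_1}$, and then $f(\mathbf J)\geq(1-L_1^{-1/2})^m$. For
large $L$ this proves $\E f(\mathbf J)^2\geq1/2$.

\begin{lemma}\label{lem:insert}
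For every prime $p$ with $0<u(p)<L$,
$$\E\big(\Delta_pf(\mathbf J)\big)^2\ll
e^{-u(p)}\sum_{\substack{1\leq i\leq m\\ u(p)<L_i}}\frac{L_1\cdots L_{i-1}}{L_i^2}.$$
\end{lemma}

\begin{proof}
Write $u=u(p)$ and $u_j=u_j(\mathbf J\setminus\{p\})$. Suppose that exactly $i-1$
elements of $\mathbf J$ are smaller than $p$. If $i>m$, then
$\Delta_pf(\mathbf J)=0$. If $i\leq m$, the insertion of $p$ replaces
$(u_1,\ldots,u_m)$ by
$$(u_1,\ldots,u_{i-1},u,u_i,\ldots,u_{m-1}).$$
Since $0\leq\Delta_pf(\mathbf J)\leq f(\mathbf J\cup\{p\})$, the difference
vanishes unless $u<L_i$ and $u_j<L_j$ for all $j<i$.

The $j$-th factor of $f$ lies in $[0,1]$ and has Lipschitz constant $1/L_j$. As
the $L_j$ increase with $j$, we get
\begin{equation}\label{eq:telescope}
\Delta_pf(\mathbf J)\leq\frac{u_i-u}{L_i}+\sum_{i<j\leq m}\frac{u_j-u_{j-1}}{L_j}
\leq\frac{u_m-u}{L_i}.
\end{equation}

Let $\mathcal B_i$ be the event that exactly $i-1$ elements of $\mathbf J$ are
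smaller than $p$ and that $u_j<L_j$ for all $j<i$. We sum over the possible values
of these elements, and use \eqref{eq:density} and \eqref{eq:mertens}. This gives
\begin{equation}\label{eq:Bi}
\PP(\mathcal B_i)\leq\prod_{w<\ell<p}(1-\kappa(\ell))
\prod_{j<i}\bigg(\sum_{0<u(\ell)<L_j}\frac{\kappa(\ell)}{1-\kappa(\ell)}\bigg)
\ll e^{-u}L_1\cdots L_{i-1}.
\end{equation}

Now suppose that $u_m-u>b\geq0$. Then $u+b<L$, and $\mathbf J$ has fewer than $m$
elements $\ell$ with $u<u(\ell)\leq u+b$. The latter event involves only primes
above $p$, so it is independent of $\mathcal B_i$. By Lemma \ref{lem:tail} it has
probability $O(e^{-b/2})$. Hence
$$\E\big(1_{\mathcal B_i}(u_m-u)^2\big)\ll
\PP(\mathcal B_i)\int_0^\infty be^{-b/2}\,db\ll\PP(\mathcal B_i).$$
Combining this with \eqref{eq:telescope} and \eqref{eq:Bi}, and summing over $i$,
we obtain the lemma.
\end{proof}

We have $e^{-u(p)}\log p=\log w$. Lemma \ref{lem:insert} and \eqref{eq:mertens}
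therefore give
$$\E\,\Gamma(\mathbf J)\ll
\log w\sum_{i=1}^m\frac{L_1\cdots L_{i-1}}{L_i^2}\sum_{0<u(p)<L_i}\frac1p
\ll\log w\sum_{i=1}^m\frac{L_1\cdots L_{i-1}}{L_i}.$$
Since $L_j=L_1^{2^{j-1}}$, we have $L_1\cdots L_{i-1}=L_i/L_1$. Every term of the
last sum is thus equal to $1/L_1=L^{-2^{1-m}}$. This proves Theorem
\ref{thm:column}, and completes the proofs of Theorems \ref{thm:main},
\ref{thm:poly} and \ref{thm:ap}.\qed

\end{document}
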